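\documentclass[10pt]{amsart}
\usepackage[top=3.6cm,bottom=3.6cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sym}{Sym}
\def\vF{\mathbb{F}}
\def\vP{\mathbb{P}}
\def\vG{\mathbb{G}}
\def\vZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\eps{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title[Complete rational functions over finite fields]{Classification of complete rational functions of prime degree and of large degree over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

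\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$, and call $\varphi\in\vF_q(x)$ complete if both $\varphi$ and $\varphi+x$ permute $\vP^1(\vF_q)$. For every prime $n$ and every $n\leq 8$ we classify the complete rational functions of degree $n$ when $q\geq 4n^4$, in all characteristics. Besides affine polynomials there are exactly two families: one of degree $5$ for $q\equiv1\bmod 4$, and one of degree $7$ for $q$ a power of $4$. In particular the Chowla--Zassenhaus conjecture fails for rational functions. We show that it fails in only finitely many degrees: if $n$ exceeds an absolute constant, $p>n$ and $q\geq 4n^4$, then no rational function of degree $n$ is complete.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite field $\vF_q$ of characteristic $p$. A function $\varphi\in\vF_q(x)$ is \emph{complete} if $\varphi$ and $\varphi+x$ both permute $\vP^1(\vF_q)$. Complete polynomials are a classical subject \cite{NR}. Chowla and Zassenhaus \cite{CZ} conjectured that a large prime field has none of a given degree $n\geq2$, and Cohen \cite{Co90} proved this for $p>(n^2-3n+4)^2$ (see also \cite{CMS}). In small characteristic there are complete \emph{affine} polynomials, that is, sums of an additive polynomial and a constant.

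Ferraguti and Micheli \cite{FM} classified the permutation rational functions of degree $3$ and the complete ones among them. The complete ones are all polynomials in characteristic $3$. The first classification has since been extended to degree $4$ \cite{DZ,Hou}, and for exceptional functions to degree $8$ \cite{DZ}, to degree $5$ \cite{TF}, and to Galois closures of genus at most one \cite{Fan0,Fan1}. These lists are given up to M\"obius transformations, which do not preserve completeness. To our knowledge the second classification has not been extended to any degree above $3$. The goal of this paper is to extend it to infinitely many degrees.

Our first result is Theorem \ref{thm:prime}. Suppose that $n$ is prime or $2\leq n\leq 8$, and that $q\geq4n^4$. Then a complete rational function of degree $n$ is either an affine polynomial or of the form $\varphi(x+b)+c$, with $b,c\in\vF_q$ and $\varphi$ as in Table \ref{tab}. The functions in the table are complete for every $q$ listed, however small.

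\begin{table}[h]
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $q$ & $\varphi$ & Parameters in $\vF_q$ & Number\\
\hline
$5$ & $q\equiv1\bmod4$ & $\dfrac{i-1}{2}\,x+\dfrac{4i\delta x}{x^4-\delta}$ & $i^2=-1$, $\delta$ not a square & $q^2(q-1)$\\
\hline
$7$ & $q=4^r$ & $\rho x+\dfrac{\delta x^4}{(x^3+\delta)^2}$ & $\rho^2+\rho=1$, $\delta$ not a cube & $\frac43q^2(q-1)$\\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{The two non-polynomial families. The last column counts the functions $\varphi(x+b)+c$.}\label{tab}
\end{table}

The first row shows that Cohen's theorem has no literal analogue for rational functions. Our second result, Theorem \ref{thm:large}, shows that the analogue holds in all but finitely many degrees. There is an absolute constant $n_0$ such that no rational function of degree $n>n_0$ is complete when $p>n$ and $q\geq4n^4$. We expect the list of Theorem \ref{thm:prime} to be the whole answer in every degree, but we do not prove this, and we do not compute $n_0$.

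Both rows of Table \ref{tab} come from complex multiplication. The first is equivalent to the lemniscatic multiplication by $-1+2i$, and the second comes from an endomorphism of degree $7$ of the supersingular curve in characteristic $2$. It is well known that isogenies give permutations \cite{Fr,GMS,BT}. What is new is that in these two cases two such permutations differ by $x$.

The paper is organized as follows. Section \ref{sec:prelim} collects the tools. In Section \ref{sec:product} we turn the fixed point criterion for permutations into a product formula. In Section \ref{sec:prime} we attach a differential equation to each of $\varphi$ and $\varphi+x$ in prime degree and compare the two equations. Sections \ref{sec:odd} and \ref{sec:even} finish the classification in odd and even characteristic. Section \ref{sec:large} treats large degrees. It is the only part that uses the classification of finite simple groups, through \cite{GMS}.

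\section{Preliminary results}\label{sec:prelim}

Let $k=\overline{\vF}_q$. Poles, branch points and ramification are always considered over $k$. Near a point $z\in k$ we write $\eps=x-z$. For $c\in k$ we put $R_\varphi(c)=\deg\varphi-\#\varphi^{-1}(c)$.

A function $\varphi\in\vF_q(x)$ of degree $n\geq2$ is \emph{exceptional} if it permutes $\vP^1(\vF_{q^r})$ for infinitely many $r$. It then permutes $\vP^1(\vF_q)$, and its composition factors over $\vF_q$ are exceptional. Conversely, if $\varphi$ permutes $\vP^1(\vF_q)$ and $q\geq4n^4$, then $\varphi$ is exceptional (\cite[Theorem 2.5]{GTZ}, \cite[Lemma 1.6]{DZ}).

For separable $\varphi$, let $x_1,\dots,x_n$ be the roots of $\varphi(x)=t$, and let $X$ be the smooth projective curve with function field $k(x_1,\dots,x_n)$. Let $G$ be the Galois group of $k(X)$ over $k(t)$. A \emph{Frobenius} is a permutation of the roots induced by an automorphism of $k(X)$ that fixes $t$ and acts on $k$ as the $q$-th power. These permutations normalize $G$ and form a coset of $G$. If $\varphi$ is exceptional, then every Frobenius has exactly one fixed point and $G$ is not doubly transitive \cite{Co70,GTZ}.

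\begin{definition}
We call $\varphi$ \emph{exceptionally complete} if $\varphi$ and $\varphi+x$ are both exceptional.
\end{definition}

From now on $\psi=\varphi+x$, and a tilde marks objects attached to $\psi$. Being complete, or exceptionally complete, is preserved by the translations $\varphi\mapsto\varphi(x+b)+c$ with $b,c\in\vF_q$. It is also preserved by $(\varphi,\psi)\mapsto(-\psi,-\varphi)$, which we call \emph{exchanging} $\varphi$ and $\psi$.

\begin{lemma}\label{lem:poles}
Let $\varphi$ be complete of degree $n\geq2$. Then $\varphi$ and $\psi$ have the same pole divisor, and $\infty$ is their only pole in $\vP^1(\vF_q)$. If $q\geq4n^4$, then $\varphi$ is exceptionally complete.
\end{lemma}
\begin{proof}
If $\varphi$ had a pole $a\in\vF_q$, then $\varphi(\infty)\neq\infty$, so $\psi(a)=\psi(\infty)=\infty$. Hence $\varphi$ has no pole in $\vF_q$, nor does $\psi$, and both have a pole at $\infty$. Since $\psi-\varphi=x$, all pole orders agree. In particular $\deg\psi=n$.
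\end{proof}

We write $B$ for the common monic denominator of $\varphi$ and $\psi$. If $B\neq1$, then $B$ has at least two distinct roots.

\begin{lemma}\label{lem:ppower}
Let $\varphi$ be complete, of degree $n>1$ a power of $p$. If each of $\varphi,\psi$ has a totally ramified point, then $\varphi$ is a polynomial.
\end{lemma}
\begin{proof}
Otherwise these points are not poles, so $\varphi=c+a(x-z)^n/B$ and $\psi=\tilde c+\tilde a(x-\tilde z)^n/B$. Then $(x+c-\tilde c)B=\tilde a(x-\tilde z)^n-a(x-z)^n$ is the $n$-th power of a polynomial of degree at most one. So $B$ has at most one root, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\varphi$ be separable with $\varphi(\infty)=\psi(\infty)=\infty$. Let $0\neq P\in k[t]$ and $N\geq1$, and set
\[Q=P(\varphi)/(\varphi')^N,\qquad \Psi_c=(-1)^NP(c-x)/Q\quad(c\in k).\]
\begin{enumerate}
\item Let $z\in\psi^{-1}(c)$ have ramification index $e\geq2$, and let $j\geq0$ be the multiplicity of $c-z$ as a root of $P$. Then $\Psi_c=1+(j-Ne)(\psi-c)/\eps+O(\eps^e)$ at $z$.
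\item If $R_\psi(c)>\deg\Psi_c$, then $\Psi_c=1$.
\item If $P$ is nonconstant and has fewer than $p$ distinct roots, then $\Psi_c=1$ for at most one $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F=\psi-c$. Then $\Psi_c=(1-F')^NP(c-x)/P(c-x+F)$ and $F'=eF/\eps+O(\eps^e)$. Also $P(c-x+F)/P(c-x)=(1-F/\eps)^j(1+O(\eps^e))$. This gives (1). Hence $\Psi_c-1$ has at least $R_\psi(c)$ zeros, which gives (2). If $\Psi_c=\Psi_{c'}$, then the roots of $P$ are stable under translation by $c-c'$, which gives (3).
\end{proof}

\section{Permutations and fixed points: a product formula}\label{sec:product}

\begin{proposition}\label{prop:product}
Let $\varphi$ be separable and exceptional, with $\varphi(\infty)=\infty$. There is $\Lambda\in k^*$ such that, for every Frobenius $\sigma$, the following identity holds on $X\times X$:
\begin{equation}\label{eq:product}
\prod_{l=1}^n\bigl(x_l(\xi)-x_{\sigma(l)}(\xi')\bigr)=\Lambda\,\bigl(t(\xi)-t(\xi')\bigr).
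\end{equation}
\end{proposition}
\begin{proof}
Write $\varphi=A/B$ with $\deg B<n$. Then $\prod_l(y-x_l)$ is a constant multiple of $A(y)-tB(y)$. By Gauss's lemma, the pole divisors of the $x_l$ add up to that of $t$.

Fix a general $\xi'$. As a function of $\xi$, the left side of \eqref{eq:product} has at most the poles of $t$. It vanishes at $\gamma\xi'$ for every $\gamma\in G$, because every element of $G\sigma$ has a fixed point. These points are the zeros of $t-t(\xi')$, and they are simple. So the quotient of the left side by $t(\xi)-t(\xi')$ does not depend on $\xi$, and by symmetry it is constant. Replacing $\xi'$ by $\gamma\xi'$ shows that the constant is the same for all $\sigma$.
\end{proof}

When the poles of $\varphi$ have order prime to $p$, we regard the roots as Puiseux series $x_l(t)$ in $1/t$. Raising their coefficients to the $q$-th power is a Frobenius, and \eqref{eq:product} reads $\prod_l(x_l(t)-x_{\sigma(l)}(s))=\Lambda(t-s)$. For polynomials over prime fields, the next statement is Cohen's theorem \cite{Co90} in its exceptional form.

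\begin{corollary}\label{cor:simple}
If $\varphi$ is exceptionally complete and all its poles have order prime to $p$, then its pole at $\infty$ is simple.
\end{corollary}
\begin{proof}
Suppose that $\varphi\sim ax^e$ at $\infty$ with $e>1$, and put $T=t^{1/e}$. Let $\sigma$ be the Frobenius acting on coefficients. The roots of $\psi(x)=t$ are the solutions of $\tilde x_l=x_l(t-\tilde x_l)$, and they are permuted by the same $\sigma$.

If $x_l$ tends to a finite pole $b$, then $\tilde x_l-x_l=O(T^{-e})$, and $x_{\sigma(l)}$ tends to $b^q\neq b$. The other $e$ roots satisfy
\[x_l=\gamma_lT+O(1),\qquad \tilde x_l=x_l-\gamma_l^2T^{2-e}/e+O(T^{1-e}),\]
where $\gamma_l$ runs over the $e$-th roots of $1/a$ and $\gamma_{\sigma(l)}=\gamma_l^q$.

Put $s=(\lambda T)^e$, with $\lambda$ an indeterminate. The leading term of \eqref{eq:product} shows that $\prod(\gamma_l-\gamma_l^q\lambda)$ is a multiple of $1-\lambda^e$. So the $\gamma_l^{q-1}$ are distinct, and $\gcd(e,q-1)=1$. Now divide \eqref{eq:product} for $\psi$ by \eqref{eq:product} for $\varphi$. The quotient is constant, so its coefficient of $T^{1-e}$ vanishes:
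\[\sum_l\frac{\gamma_l^2-\gamma_l^{2q}\lambda^{2-e}}{\gamma_l-\gamma_l^q\lambda}=0.\]
Choose $0\leq j<e$ with $j(q-1)\equiv-1\bmod e$. As $e\nmid q$, we have $j\geq2$. In the expansion of the sum at $\lambda=0$, the coefficient of $\lambda^{j-e}$ is $-\sum_l\gamma_l^{1+j(q-1)}$. This is nonzero, a contradiction.
\end{proof}

\begin{corollary}\label{cor:slope}
Let $\varphi$ be exceptionally complete, of prime degree $n$ and with simple poles. If $\varphi\sim\alpha x$ at $\infty$, then $\alpha^{n-1}=(\alpha+1)^{n-1}$.
\end{corollary}
\begin{proof}
Index the roots by the poles. Then $x_\infty=t/\alpha+O(1)$ and $x_a=a+r_a/t+O(t^{-2})$, where $r_a$ is the residue of $\varphi$ at $a$. For a Frobenius $\tau$, let $\Delta_\tau$ be the product of the differences $a-\tau(a)$ with $a,\tau(a)$ finite and distinct. Take leading terms in \eqref{eq:product}. If $\tau$ fixes $\infty$ we get $\Lambda=\Delta_\tau/\alpha$, and if $\tau$ fixes a finite pole $b$ we get $\Lambda=r_b\Delta_\tau/\alpha^2$.

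Let $\sigma$ be the Frobenius $a\mapsto a^q$, and let $C\leq G$ have order $n$. For any two poles, exactly one $\tau\in\sigma C$ sends the first to the second. Multiplying over $\tau\in\sigma C$ gives $\Lambda^n=\alpha^{1-2n}\prod_b r_b\prod_{a\neq b}(a-b)$, with products over finite poles. Since $\Lambda=\Delta_\sigma/\alpha$, this expresses $\alpha^{n-1}$ in terms of the finite poles and their residues. These are the same for $\psi$.
\end{proof}

\section{Complete rational functions of prime degree}\label{sec:prime}

\begin{theorem}\label{thm:prime}
Let $\varphi\in\vF_q(x)$ have degree $n$, where $n$ is prime or $2\leq n\leq8$. Then $\varphi$ is exceptionally complete if and only if, up to translations, one of the following holds.
\begin{enumerate}
\item $\varphi$ is an additive polynomial, and neither $\varphi$ nor $\varphi+x$ has a root in $\vF_q^*$.
\item $q\equiv1\bmod4$ and $\varphi=\dfrac{i-1}{2}x+\dfrac{4i\delta x}{x^4-\delta}$, where $i^2=-1$ and $\delta\in\vF_q$ is not a square.
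\item $q$ is a power of $4$ and $\varphi=\rho x+\dfrac{\delta x^4}{(x^3+\delta)^2}$, where $\rho^2+\rho=1$ and $\delta\in\vF_q$ is not a cube.
\end{enumerate}
If $q\geq4n^4$, this is also the list of all complete rational functions of degree $n$.
\end{theorem}

The last sentence follows from Lemma \ref{lem:poles}. The counts in Table \ref{tab} follow too, since the function determines its parameters and the translation. We first prove sufficiency, which is standard in case (1).

\begin{proposition}\label{prop:exist}
The functions in (2) and (3) are exceptionally complete.
\end{proposition}
\begin{proof}
In (2), $-\psi$ is the function with parameters $(-i,\delta)$. In (3), $\psi$ is the function with parameters $(\rho^2,\delta)$. The conditions persist over extensions of degree prime to $6$, and there are no poles in $\vF_q$. So it suffices to show that $\varphi$ is injective on $\vF_q$.

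In case (2), expanding both sides shows that
\[\frac{\varphi(x)-\varphi(y)}{x-y}=\frac{i-1}{2}\cdot\frac{\bigl(x^2y^2-(1+2i)\delta\bigr)^2-\delta\bigl(x^2+y^2+2(1-i)xy\bigr)^2}{(x^4-\delta)(y^4-\delta)}.\]
If this vanishes at $x,y\in\vF_q$, then both brackets vanish. The second gives $(x+y)^2=2ixy$ and $(x-y)^2=2i(1+2i)xy$. With the first, this gives $(x^2-y^2)^2=-4(1+2i)^2\delta$. Since $-4$ is a square and $\delta$ is not, $1+2i=0$, and then $x=y$.

In case (3), let $a^3=\delta$. Then
\[\frac{\varphi(x)+\varphi(y)}{x+y}=\rho\cdot\frac{\mathrm{Norm}_{\vF_q(a)/\vF_q}\bigl(x^2y^2+\rho^2\delta(x+y)+\rho^2\delta\,a+(x+y)^2a^2\bigr)}{(x^3+\delta)^2(y^3+\delta)^2}.\]
For $x,y\in\vF_q$ the coefficient of $a$ is nonzero, so the norm is nonzero.
\end{proof}

The description of $X$ in the next lemma is essentially known (see \cite{Fr,GMS,TF}). We prove it in the form we need.

\begin{lemma}\label{lem:structure}
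Let $\varphi$ be separable and exceptional, of prime degree $n$.
\begin{enumerate}
\item $G=C\rtimes H$, where $|C|=n$, $H$ is cyclic of order a proper divisor $d$ of $n-1$, and $k(X)^H=k(x)$.
\item $X$ is the completion of an algebraic group $\vG$, on which $C$ acts by translations and $H$ by group automorphisms. Either $\vG=\vG_a$ and $n=p$; or $\vG=\vG_m$, $n\neq p$ and $d\leq2$; or $\vG$ is an elliptic curve and $d\in\{2,3,4,6\}$.
\item Each branch point of $\varphi$ is either totally ramified (which happens only for $\vG_a,\vG_m$), or has one unramified preimage and $(n-1)/e$ preimages of index $e$, where $e\mid d$ is the order of its inertia group.
\item Let $N$ be the prime-to-$p$ part of $d$. There are $P,Q\in k[x]$ of degree at most $2N$, with $P$ monic, such that
\begin{equation}\label{eq:ode}
Q(x)\,\varphi'(x)^N=P(\varphi(x)).
\end{equation}
The roots of $P$ are the finite branch points. The roots of $Q$ are the finite points above branch points that are unramified or totally ramified.
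\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Burnside's theorem on groups of prime degree that are not doubly transitive.

Since $X/H$ has genus zero, the $\ell$-adic cohomology $H^1(X)$ has no $H$-invariants. An irreducible representation of $G$ that is nontrivial on $C$ is induced from $C$, so it has $H$-invariants. Thus $C$ acts trivially on $H^1(X)$, and $X$ and $X/C$ have the same genus. By the Hurwitz formula this genus is $0$ or $1$, and in genus $1$ the group $C$ acts freely. In genus $1$ we take as origin a fixed point of $H$. In genus $0$ we conjugate $C$ to a group of multiplications or of translations. This gives (2). An inertia group either contains $C$ or is conjugate to a subgroup of $H$, which gives (3).

Let $\omega$ be an invariant differential on $\vG$. The group $G$ acts on $\omega$ by a character of order $N$, so $\omega^N$ descends to the $t$-line and to the $x$-line. As $\omega$ has no zeros, neither do the descended forms. Their poles are the images of the ramification points and of the poles of $\omega$. After scaling, $\omega^N=dt^N/P(t)=dx^N/Q(x)$, which gives (4).
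\end{proof}

We also use the following standard facts. For $\vG_a$ there are at most two branch points. For elliptic $\vG$ with $p\nmid d$, the inertia orders are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ for $d=2,3,4,6$ respectively. A finite branch point with tame inertia of order $e\mid d$ is a root of $P$ of multiplicity $N(1-1/e)$, and similarly for $Q$.

Until the end of Proposition \ref{prop:even}, $\varphi$ is exceptionally complete of prime degree $n$. If $\varphi$ or $\psi$ is inseparable, then it has the form $ax^p+c$, and $\varphi$ is affine. So we assume that both are separable.

\begin{lemma}\label{lem:poly}
If $\varphi$ is a polynomial, then it is affine.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:simple} we have $n=p$, so $\vG=\tilde\vG=\vG_a$. In a coordinate $z$ on $\vG_a$, the functions $x$ and $t$ are degree one polynomials in $z^d$ and in $(z^p-\delta z)^d$, for some $\delta\neq0$. So
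\[\varphi=a(x+b)\bigl((x+b)^h-\delta\bigr)^d+c,\qquad h=(p-1)/d\geq2,\]
and similarly for $\psi$. If $d=1$ or $\tilde d=1$ we are done. Otherwise $\varphi$ begins with
\[ax^p-ad\delta x^{p-h}+ad\delta hb\,x^{p-h-1},\qquad p-h-1\geq2.\]
These terms determine $a,d,\delta,b$, and they are the same for $\psi$. So $\psi-\varphi$ is constant, a contradiction.
\end{proof}

We now assume that $\varphi$ is not a polynomial. By Lemma \ref{lem:structure}(3), it has one simple pole and $(n-1)/e$ further poles of order $e\geq1$, where $e$ divides both $d$ and $\tilde d$. If $e>1$, the simple pole is unique, hence rational. So in all cases the pole at $\infty$ is simple:
\[\varphi\sim\alpha x,\qquad\psi\sim\beta x,\qquad\beta=\alpha+1,\qquad\alpha\beta\neq0.\]
By \eqref{eq:ode}, $\deg Q=\deg P$. Since $Q$ does not vanish at the finite poles, $\varphi'$ has a pole of order $j=e\deg P/N\geq0$ at each of them. The same $j$ serves for $\psi'=\varphi'+1$.

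Put $L=\lcm(N,\tilde N)$, $D=Lj/e$ and $W=\tilde Q^{L/\tilde N}/Q^{L/N}$. Then $W$ is a quotient of two polynomials of degree $D$. If $j>0$, then \eqref{eq:ode} shows that at every finite pole
\begin{equation}\label{eq:W}
W=\Bigl(1+\frac1{\varphi'}\Bigr)^{-L}\Bigl(1+\frac{Dx+c_0}{\varphi}+O(\varphi^{-2})\Bigr),
\end{equation}
where $c_0\in k$ does not depend on the pole. If $e=1$, then $j=2$, $D=2L$, and $Q$ has degree $2N$ and leading coefficient $\alpha^N$.

\begin{lemma}\label{lem:multiple}
Either $e=1$, or $d=\tilde d=e$ and $(p,e)\in\{(2,2),(2,4),(3,3)\}$.
\end{lemma}
\begin{proof}
Suppose first that $e>1$ and $p\nmid e$, so that $j=e+1$. By \eqref{eq:W}, $W-1$ vanishes to order at least $e$ at each finite pole. The order is exactly $e$ where $Dx+c_0$ is nonzero, and it is exactly $e+1$ if $Dx+c_0$ is the zero polynomial. So $W\neq1$, and $n-1\leq D<2L$. As $L\mid n-1$, we get $L=n-1$.

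Hence $p\nmid n-1$ and $\lcm(d,\tilde d)=n-1$. Neither of $d,\tilde d$ divides the other, so both are at least $2e\geq4$. Each of $\varphi,\psi$ therefore has at most three branch points, one of them $\infty$. So each of $Q,\tilde Q$ has at most two distinct roots.

Either $n=p>e+1$, or $\{d,\tilde d\}=\{4,6\}$, $e=2$ and $p\geq5$. In both cases $p\nmid D$. So $W-1$ has order exactly $e$ at some pole, and $W'\neq0$. Now $W'/W$ has at most four poles, all simple, and is $O(x^{-2})$ at $\infty$. It has thus at most two zeros in $k$. But it vanishes at all $(n-1)/e\geq4$ finite poles, a contradiction.

Suppose now that $p\mid e$. If $d>2$, then $\vG$ is a supersingular elliptic curve, $p\leq3$, and the elements of order $p$ in $H$ fix only the origin. So the inertia group over $\infty$ is conjugate to $H$. Thus $e=d$ in all cases, and likewise $e=\tilde d$.

It remains to exclude $e=6$. In that case there is exactly one finite branch point, with tame inertia of order $N$. So $(N,D,j)=(3,2,4)$ if $p=2$, and $(N,D,j)=(2,1,3)$ if $p=3$. By \eqref{eq:W}, $W-1$ vanishes to order exactly $j$ at a finite pole. This contradicts $\deg W\leq D<j$.
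\end{proof}

\begin{lemma}\label{lem:five}
Suppose that $e=1$. Then $n\geq5$. If $n=5$, then $\varphi$ is as in Theorem \ref{thm:prime}(2). If $n\geq7$, then $N,\tilde N\geq2$.
\end{lemma}
\begin{proof}
We have $n\neq2$ because $d$ is a proper divisor of $n-1$. If $n=3$, then $\varphi$ and $\psi$ are Galois covers. Both groups are generated by a M\"obius transformation permuting the three poles cyclically. So $k(\varphi)=k(\psi)$, and this field contains $x$, which is absurd.

Let $n\geq7$ and suppose that $N=1$. A branch point $c$ of $\psi$ has $R_\psi(c)\geq3>\deg\Psi_c$, so $\Psi_c=1$ by Lemma \ref{lem:cross}. But $\Psi_c(\infty)=-1/\alpha\neq1$. Exchanging $\varphi$ and $\psi$ excludes $\tilde N=1$.

Let $n=5$. Label the poles $z_l$ and the corresponding roots $x_l$ by $l\in\vF_5$, so that $z_0=\infty$ and $C$ acts by translations. Let $r_l$ be the residue at $z_l$. As $d\leq2$, for each $h\neq0$ there is $T_h\in k(x)$ with $x_{l+h}+x_{l-h}=T_h(x_l)$ for all $l$. The roots are integral over $k[t]$, so the poles of $T_h$ are among the $z_l$. The expansions at $t=\infty$ then give
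\[\alpha\bigl(T_h(x)-z_h-z_{-h}\bigr)=\frac{r_h}{x-z_h}+\frac{r_{-h}}{x-z_{-h}}.\]
Since $T_h(z_{2h})=z_{3h}+z_h$, we obtain
\begin{equation}\label{eq:pent}
\frac{r_h}{z_{2h}-z_h}+\frac{r_{-h}}{z_{2h}-z_{-h}}=\alpha(z_{3h}-z_{4h}).
\end{equation}

The map $a\mapsto a^q$ multiplies the labels by some $\lambda\neq1$. So the group it generates on the poles has a unique involution, namely $z_l\mapsto z_{-l}$. The same holds for the labelling $\tilde z_l$ attached to $\psi$. After rescaling the labels, either $\tilde z_l=z_l$ or $\tilde z_l=z_{1/l}$ for all $l\neq0$. In the first case \eqref{eq:pent} gives $\alpha=\beta$, which is false. In the second case, compare \eqref{eq:pent} for $(\varphi,h)$ and for $(\psi,-1/h)$. This gives $\alpha(z_{3h}-z_{4h})=\beta(z_{3h}-z_h)$.

Put $i=-\beta/\alpha\neq-1$ and $w_h=z_{3h}-z_h$. The last relation says that $w_{3h}=iw_h$. As $\sum_hw_h=0$, we get $(1+i)(1+i^2)=0$. So $i^2=-1$, $q\equiv1\bmod4$ and $\alpha=(i-1)/2$.

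Translate so that $\sum_{h\neq0}z_h=0$. The difference $z_{3h}-iz_h$ does not depend on $h$, so it is zero. Hence $B=x^4-\delta$. Solving \eqref{eq:pent} for $h$ and $-h$ gives $r_h=iz_h^2$. So $\varphi$ has the stated form, up to a constant.

If $d=\tilde d=1$, then $W$ has degree at most $2$ and equals $1$ at four points, whereas $W(\infty)=\beta/\alpha\neq1$. So after an exchange we may assume that $d=2$. The identity is not a Frobenius, so $\lambda\neq\pm1$. Then $x^4-\delta$ is irreducible, and $\delta$ is not a square.
\end{proof}

\section{The odd characteristic case}\label{sec:odd}

We keep the assumptions of Section \ref{sec:prime}: $\varphi$ is exceptionally complete, of prime degree $n$, and not a polynomial.

\begin{proposition}\label{prop:odd}
If $q$ is odd, then $e=1$ and $n=5$.
\end{proposition}
\begin{proof}
\emph{Step 1: $e=1$.} Otherwise $p=e=d=\tilde d=3$. The curve $X/C$ is then given by $w^3-w=\gamma(t+b)^2$, with $\gamma\neq0$. There is no finite branch point, so $P,Q$ are constant and $\varphi'=\alpha$. At a finite pole $a$ we therefore have $\varphi=r\eps^{-3}+c_a+\alpha\eps+O(\eps^3)$.

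Since $X$ is unramified over $x=a$, we have $w\in k((\eps))$. The polar part of $w^3-w$ is
\[\gamma\bigl(r^2\eps^{-6}+2r(c_a+b)\eps^{-3}+2r\alpha\eps^{-2}\bigr).\]
It has no term in $\eps^{-1}$, so neither does $w$. Hence it has no term in $\eps^{-3}$, and $c_a=-b$ does not depend on $a$. The same applies to $\tilde c_a=c_a+a$, which is absurd.

From now on we suppose that $e=1$ and $n\geq7$, and we seek a contradiction.

\emph{Step 2: neither $\vG$ nor $\tilde\vG$ is $\vG_a$.} Suppose that $\vG=\vG_a$, so that $n=p$ and $\varphi$ has a totally ramified point $z\in k$. By Lemma \ref{lem:ppower}, $\tilde\vG$ is elliptic. Put $c=\varphi(z)$ and $h=\psi-c$. The only fixed points of $h$ are $z$ and $\infty$. At $z$ we have $h=x+O(\eps^p)$ and $h'=1+O(\eps^p)$.

Equation \eqref{eq:ode} for $\psi$ gives $\tilde Q(x)\equiv\tilde P(x+c)\bmod\eps^p$. Both sides have degree $2\tilde N<p$, so they are equal. Hence $\tilde Q(x)(h')^{\tilde N}=\tilde Q(h)$. If $z$ were a root of $\tilde Q$, its multiplicity would be less than $p$, and $\tilde Q(h)/\tilde Q(x)-1$ would have order exactly $p-1$. So $\tilde Q(z)\neq0$.

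The genus one curve $\tilde X$ has equation $y^{\tilde N}=\tilde Q(x)$. For each $\tilde N$-th root of unity $\zeta\neq1$, the map $(x,y)\mapsto(h,\zeta h'y)$ is a self-map of $\tilde X$ of degree $p$. It multiplies $dx/y$ by $\zeta^{-1}\neq1$, so it has at least $(\sqrt p-1)^2>2$ distinct fixed points. None of them lies over $z$, so they are among the $\tilde N$ points over $\infty$. Different values of $\zeta$ have no fixed point in common. Hence $3(\tilde N-1)\leq\tilde N$, contradicting $\tilde N\geq2$.

\emph{Step 3: $n\in\{7,13\}$.} As $p\nmid2L$, formula \eqref{eq:W} shows that $W\neq1$. So $n-1\leq2L$. By Step 2, $L$ divides $12$ as well as $n-1$. Hence $n\in\{7,13\}$ and $3\mid L$. It follows that $p\geq5$, $N=d$ and $\tilde N=\tilde d$. Since $P$ has at most four distinct roots, Lemma \ref{lem:cross}(3) applies. Note that $\deg\Psi_c\leq2d$.

\emph{Step 4: $n\neq13$.} Assume that $d\leq\tilde d$. If $d\leq3$, then $\psi$ has two branch points with $R_\psi(c)>2d$, contradicting Lemma \ref{lem:cross}. So, after an exchange, $d=6$ and $\tilde d\in\{4,6\}$.

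Let $c$ be a branch point of $\psi$ with inertia of order $\tilde d$. By Lemma \ref{lem:cross}(1), $\Psi_c'/\Psi_c$ has at least $12(\tilde d-2)/\tilde d\geq6$ zeros in $k$. But it has at most six poles, all simple, and it is $O(x^{-2})$. So $\Psi_c'=0$. The roots of $P$ have multiplicities $3,4,5$, and $p\geq5$. Hence $\deg\Psi_c\leq5<R_\psi(c)$, and $\Psi_c=1$.

If $\tilde d=4$ there are two such $c$, a contradiction. If $\tilde d=6$, there are two points $z$ of index $6$ over $c$. By Lemma \ref{lem:cross}(1), for each of them $c-z$ is a root of $P$ of multiplicity congruent to $36$ modulo $p$. This is impossible, since $3,4,5$ are distinct modulo $p$.

\emph{Step 5: $n=7$ and $d=\tilde d=3$ is impossible.} Here $\varphi'=S^2/B^2$ and $\psi'=\tilde S^2/B^2$, with $S,\tilde S$ of degree $6$ and prime to $B$. From $(\tilde S+S)(\tilde S-S)=B^2$ we get $\tilde S+S=B_1^2$ and $\tilde S-S=B_2^2$, where $B_1,B_2$ are cubics and $B_1B_2=B$. So
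\[4\varphi'+2=B_1^2/B_2^2+B_2^2/B_1^2.\]
A derivative has no residues. Therefore the expression $B_1''B_2-2B_1'B_2'+B_1B_2''$, familiar from \cite{BC}, vanishes at all six roots of $B$. But it has degree exactly $4$, because $6-18+6\neq0$.

\emph{Step 6: the last case.} After an exchange, $n=7$, $d=2$ and $\tilde d=3$. Let $c_1,c_2,c_3$ be the branch points of $\psi$, and write
\[\psi-c_l=\beta(x-z_l)S_l^3/B,\qquad S_l=x^2+a_lx+b_l.\]
By Lemma \ref{lem:cross}(1), $S_l^2$ divides $P(c_l-x)-Q(x)$. Comparing leading terms gives
\[P(c_l-x)-Q(x)=\kappa S_l^2,\qquad\kappa=1-\alpha^2=\beta(2-\beta),\]
and $\kappa\neq0$ by Lemma \ref{lem:cross}(3).

Below, dots stand for a polynomial in $c_l$ of lower degree whose coefficients do not depend on $l$. The coefficients of $x^3$ and $x^2$ give
\[\kappa a_l=-2c_l+\cdots,\qquad\kappa(a_l^2+2b_l)=6c_l^2+\cdots.\]
The first two power sums of the roots of $\psi=c_l$ give
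\[z_l-3a_l=c_l/\beta+\cdots,\qquad z_l^2+3(a_l^2-2b_l)=c_l^2/\beta^2+\cdots.\]
Thus $z_l=\lambda c_l+\nu$, where $\lambda=1/\beta-6/\kappa$ and $\nu$ does not depend on $l$. The $z_l$ are distinct, so $\lambda\neq0$. The last relation becomes a quadratic equation with the three roots $c_l$. Its leading coefficient $\lambda^2+24/\kappa^2-18/\kappa-1/\beta^2$ must vanish, which means
\[3\beta^2-4\beta+6=0.\]
By Corollary \ref{cor:slope} we also have $(2\beta-1)(3\beta^2-3\beta+1)(\beta^2-\beta+1)=0$. The three factors give $(p,\beta)=(19,10)$, $(61,5)$ and $(7,3)$ respectively. For $\mu=\beta\lambda=(\beta+4)/(\beta-2)$ we find $\mu=-3$, $3$ and $0$. The last value contradicts $\lambda\neq0$.

The function $h=\lambda\psi+\nu$ fixes each $z_l$. By \eqref{eq:ode} for $\psi$, the map $(x,y)\mapsto(h,\mu h'y)$ is a self-map of degree $7$ of the genus one curve $y^3=\prod(x-z_l)^2$. It multiplies $dx/y$ by $1/\mu$. It commutes with the automorphism $\zeta$ of order $3$ and fixes the three fixed points of $\zeta$. Taking one of them as origin, we can identify it with an element $\pi\in\vZ[\zeta]$ of norm $7$ with $\pi\equiv1\bmod(1-\zeta)$. So $\pi^3=(1+3\zeta^{\pm1})^3$, which has trace $20$ and norm $343$. Therefore $343\mu^6-20\mu^3+1=0$. But this quantity is $16$ when $(p,\mu)=(19,-3)$, and $18$ when $(p,\mu)=(61,3)$.
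\end{proof}

\section{The even characteristic case}\label{sec:even}

Consider a smooth or nodal cubic $y^2+\ell(x)y=x^3+\cdots$ in characteristic $2$, with $\deg\ell\leq1$. The chord and tangent law gives
\begin{equation}\label{eq:add}
x(U+T)+x(U-T)=\theta_{x(T)}(x(U)),\qquad\theta_a(x)=\frac{\ell(x)\ell(a)}{(x+a)^2}.
\end{equation}
It also gives $x(2T)=E(x(T))/\ell(x(T))^2$, where $E\in k[x^2]$ has degree $4$. As in V\'elu's formulas \cite{Ve}, we obtain $\varphi$ by summing $x$ over the translates by $C$.

\begin{proposition}\label{prop:even}
If $q$ is even, then $\varphi$ is as in Theorem \ref{thm:prime}(3).
\end{proposition}
\begin{proof}
By Lemma \ref{lem:multiple}, $e\in\{1,2,4\}$.

\emph{The case $e=1$.} By Lemma \ref{lem:five}, $n\geq7$ and $N=\tilde N=3$. The root multiplicities of $P$ and of $Q$ are $(2,2,2)$ if $d=3$, and $(2,4)$ if $d=6$. So $P=P_0^2$ and $Q=Q_0^2$, where $P_0$ is a monic cubic and $Q_0$ is a cubic that is not a cube. The same holds for $\psi$. As $W=1$ at the $n-1$ finite poles, $\tilde Q_0=Q_0$.

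Every derivative is a square, say $\varphi'=s^2$. Then $Q_0s^3=P_0(\varphi)$ and $Q_0(s+1)^3=\tilde P_0(\varphi+x)$. Adding these gives $Q_0(s^2+s+1)=(x+c)\varphi^2+O(\varphi)$ at the finite poles, for a constant $c$. At a pole $a$ with residue $r$ we get $Q_0(a)=(a+c)r$, and also $Q_0(a)^2=r^3$. Hence $Q_0(a)=(a+c)^3$ at $n-1$ points. So $Q_0=(x+c)^3$, a contradiction.

\emph{The case $e=4$.} We can write $X$ as $y^2+y=z^3$, with a generator of $H$ sending $z$ to $z+1$. Then $x=\gamma(z^2+z)+b$ for some $\gamma\neq0$ and $b$. The values $z(T)$, for $0\neq T\in C$, are stable under adding $1$. So \eqref{eq:add} gives
\[Z:=\sum_{T\in C}z(\,\cdot+T)=z+\sum_a\frac{\gamma^2}{(x+a)^2},\]
where $a$ runs over the finite poles. The function $Z^2+Z$ is $G$-invariant of degree $4n$. Hence $\varphi=\alpha\gamma(Z^2+Z)$ up to a constant, and the polar part of $\varphi$ at $a$ is $\alpha(\gamma^5\eps^{-4}+\gamma^3\eps^{-2})$. Comparing with $\psi$ gives $\gamma=\tilde\gamma$ and $\alpha=\beta$, a contradiction.

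\emph{The case $e=2$.} Take the point over $x=\infty$ as origin. Then $\vG$ is the smooth locus of a cubic as above with abscissa $x$, the cubic being nodal if $\vG=\vG_m$. The finite poles are the values $x(T)$ with $0\neq T\in C$. Summing over $C$ gives $\varphi=\alpha(x+\sum_a\theta_a)$ up to a constant. Comparing polar parts with those of $\psi$, we find
\begin{equation}\label{eq:theta}
\alpha\theta_a=\beta\tilde\theta_a\quad\text{for every finite pole }a.
\end{equation}
In particular $\tilde\ell$ is proportional to $\ell$.

Let $a=x(T)$. By \eqref{eq:add}, $\sum_{b\neq a}\theta_b(a)$ is the sum of $x(U)$ over $U\in C\setminus\{0,T,2T\}$. This equals $a+x(2T)$, since every value of $x$ occurs twice on $C\setminus\{0\}$. So \eqref{eq:theta} gives
\[\alpha E(a)/\ell(a)^2+\beta\tilde E(a)/\tilde\ell(a)^2=a.\]
Thus $a$ is a root of a fixed polynomial of degree at most $4$, whose odd part is $x\ell(x)^2\neq0$. Hence $(n-1)/2\leq4$, and $n\in\{5,7\}$.

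If $n=5$, with finite poles $a,b$, then $\theta_b(a)=a+b=\tilde\theta_b(a)$. This contradicts \eqref{eq:theta}.

So $n=7$. Doubling permutes the finite poles cyclically, say $a\mapsto b\mapsto c$, and then
\[\theta_b(a)=a+c,\qquad\theta_c(b)=b+a,\qquad\theta_a(c)=c+b.\]
By \eqref{eq:theta}, doubling on $\tilde\vG$ must induce the opposite cycle. Translate so that $a+b+c=0$. Since $\theta_b(a)=\theta_a(b)$, equation \eqref{eq:theta} becomes $b=\rho a$, $c=\rho b$, $a=\rho c$, where $\rho=\beta/\alpha\in\vF_q\setminus\{1\}$.

So $\rho^2+\rho=1$, $q$ is a power of $4$, and $\alpha=\rho$. The element $\delta=a^3\in\vF_q$ is not a cube, because no finite pole is rational. Finally $\ell(a)\ell(b)=bc^2=\rho^2\delta$, and the same holds for the other two pairs. So $\ell$ is constant, with $\ell^2=\rho^2\delta$. Therefore $\varphi=\rho x+\delta x^4/(x^3+\delta)^2$ up to a constant.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:prime}]
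For prime $n$, combine Lemmas \ref{lem:poly} and \ref{lem:five} with Propositions \ref{prop:exist}, \ref{prop:odd} and \ref{prop:even}. For $n=4,6,8$ we use the classification of exceptional functions in \cite[Section 1]{DZ}.

In degree $6$ every exceptional function is inseparable, which contradicts $\psi'-\varphi'=1$.

In degree $8$, and in degree $4$ with $q$ even, $p=2$ and every exceptional function is M\"obius equivalent to an additive polynomial. By Lemma \ref{lem:ppower}, $\varphi$ is a polynomial. An additive polynomial is either a monomial or totally ramified only at $\infty$, so $\varphi$ is affine.

In degree $4$ with $q$ odd, every exceptional function is equivalent to the duplication map of a curve $y^2=f(x)$, with $f$ an irreducible cubic. It is a Galois cover over $k$ with Klein four-group, and it has no rational branch point. So the groups of $\varphi$ and $\psi$ act regularly on the four poles, and hence coincide. Then $k(\varphi)=k(\psi)$ contains $x$, which is absurd.
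\end{proof}

\section{Complete rational functions of large degree}\label{sec:large}

\begin{theorem}\label{thm:large}
There is an absolute constant $n_0$ with the following property. If $\varphi$ is exceptionally complete of degree $n$, and $\varphi$ and $\varphi+x$ are tamely ramified, then $\min(n,p)\leq n_0$. In particular, if $p>n>n_0$ and $q\geq4n^4$, then no rational function of degree $n$ over $\vF_q$ is complete.
\end{theorem}

We split off indecomposable left factors of $\varphi$ and $\psi$, and treat large and bounded factors separately. We use the following consequence of the Hurwitz formula. A tame rational function of degree $m\geq2$ with a simple pole has total ramification at least $m$ over finite values. In particular it has at least two finite branch points.

\begin{lemma}\label{lem:GMS}
Let $f\in\vF_q(x)$ be tame, indecomposable and exceptional, of degree $m>121$. Then there are $N\leq6$ and nonzero $P,Q\in k[x]$ of degree at most $2N$ such that $Q\cdot(f')^N=P(f)$ and $P$ vanishes at every finite branch point. Moreover $R_f(c)\geq(m-12)/2$ at every finite branch point $c$.
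\end{lemma}
\begin{proof}
By \cite[Theorem 1.4]{GMS}, the following holds over a number field: an indecomposable function of degree greater than $121$, which is bijective modulo infinitely many primes, has Galois closure of genus at most one.

This transfers to $f$ in the usual way. Lift the branch locus of $f$ to a number field, at a prime with residue field $\vF_q$. The tame cover $f$ then lifts to the henselization, with the same monodromy groups and the same inertia \cite[Expos\'e XIII]{SGA}. Over a number field of definition inside the henselization, the arithmetic monodromy group of the lift contains that of $f$. So the lift is indecomposable, and it is bijective modulo infinitely many primes by the criterion in \cite[Section 2]{GMS}. Hence the Galois closure $X$ of $f$ has genus at most one.

In genus zero, $G$ has order prime to $p$ and greater than $60$. So it is cyclic or dihedral, and we take $\omega=dz/z$. In genus one we take $\omega$ holomorphic. In both cases $G$ acts on $\omega$ by a character of order $N\leq6$, and $\omega^N$ descends as in Lemma \ref{lem:structure}. An unramified point above a branch point is a pole of $dx^N/Q$. There are at most $12$ such poles, which gives the last claim.
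\end{proof}

The next proof follows Grauert's approach to the Mordell conjecture over function fields \cite{Gr}.

\begin{proposition}\label{prop:mordell}
Fix $m,\tilde m\geq3$. There is a constant $n_1$ with the following property. Let $k$ be algebraically closed of characteristic $p>n_1$. Let $f,g\in k(x)$ have degrees $m,\tilde m$, and suppose that each has a simple pole. If $u,v\in k(x)$ satisfy $g(v)-f(u)=x$, then $\deg u\leq n_1$.
\end{proposition}
\begin{proof}
Suppose that there is a sequence of examples with $p\to\infty$ and $\deg u\to\infty$. The pairs $(f,g)$ give points of a scheme of finite type over $\vZ$. Pass to a subsequence lying in a closed subset $Z$, no proper closed subset of which contains infinitely many terms. Then $Z$ is irreducible and its generic point has characteristic zero. Having a simple pole is a constructible condition, so it holds at the generic point. We now let $(f,g)$ be the generic pair, over an algebraically closed field $k_0$ of characteristic zero.

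Blow up $\vP^1_u\times\vP^1_v$ to get a smooth surface $S$ on which $x=g(v)-f(u)$ is a morphism to $\vP^1$. Let $F$ be its geometric generic fibre. The covers $f$ and $g-x$ have no common finite branch point, so $F$ is irreducible. The map $u\colon F\to\vP^1$ has degree $\tilde m$ and total ramification at least $m\tilde m$. So $\deg\Omega_F\geq\tilde m(m-2)>0$.

We claim that the sequence
\begin{equation}\label{eq:KS}
0\longrightarrow\cO_F\,dx\longrightarrow\Omega_S|_F\longrightarrow\Omega_F\longrightarrow0
\end{equation}
does not split. A splitting is a section $\partial$ of $T_S|_F$ with $\partial x=1$. Choose critical points $z_1,z_2$ of $f$ with distinct finite values $c_1,c_2$. Choose critical points $w_1,w_2$ of $g$ with distinct finite values $d_1,d_2$. Let $\theta$ be the form on $\vP^1_u$ with simple poles at $z_1,z_2$ and residues $1,-1$. Define $\tilde\theta$ on $\vP^1_v$ in the same way from $w_1,w_2$.

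Consider the form $\theta(\partial)\,\tilde\theta|_F$ on $F$. Where $u=z_l$, the function $\theta(\partial)$ has at most a simple pole, and $\tilde\theta|_F$ vanishes because $v$ is ramified. So the only poles are the points with $v=w_l$ and $f(u)=d_l-x$. There $v$ is a local parameter and $\partial(g(v))=0$. Hence $\partial(f(u))=-1$ and $\theta(\partial)=-(\theta/df)(u)$. The residue theorem on $F$ gives $\Phi(d_1-x)=\Phi(d_2-x)$, where
\[\Phi(t)=\sum_{f(u)=t}\frac{\theta}{df}(u)=\frac1{t-c_1}-\frac1{t-c_2}.\]
The last equality is the residue theorem for $\theta/(f-t)$. A nonconstant rational function in characteristic zero is not periodic, so the claim follows.

By the claim, every nonzero quotient bundle of $\Omega_S|_F$ has positive degree. On a curve in characteristic zero, this implies that the bundle is ample \cite[Theorem 2.4]{Ha}. Let $\mathcal H$ be the pullback of $\cO(1,1)$ to $S$. Then there are $r,s$ such that
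\[\mathcal E=\Sym^r\Omega_S\otimes\mathcal H^{-1}\otimes x^*\cO(s)\]
is generated by its global sections above a nonempty open subset of $\vP^1$. These data spread out over a finite cover of a dense open subset of $Z$. So the same holds, with the same $r$ and $s$, for almost all terms of our sequence.

For such a term, $(u,v)$ lifts to a section $\iota\colon\vP^1\to S$ of $x$, and $\iota^*\Omega_S\to\Omega_{\vP^1}$ is surjective. Hence some global section of $\mathcal E$ has nonzero image in $\Omega_{\vP^1}^{\otimes r}\otimes\iota^*\mathcal H^{-1}\otimes\cO(s)$. This gives $\deg u+\deg v\leq s-2r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Assume that $p>12$. Write $\varphi=f\circ u$ and $\psi=g\circ v$ over $\vF_q$, with $f,g$ indecomposable of degrees $m,\tilde m$. Then $f$ and $g$ are tame and exceptional, so $m,\tilde m\geq3$. By Corollary \ref{cor:simple}, each has a simple pole.

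Let $c$ be a finite branch point of $g$. Then $R_g(c)\geq\tilde m/121$. This is trivial if $\tilde m\leq121$, and otherwise it follows from Lemma \ref{lem:GMS}. Hence $R_\psi(c)\geq(n/\tilde m)R_g(c)\geq n/121$, and there are at least two such $c$.

Suppose that $m>24\cdot121=2904$, and take $N,P,Q$ for $f$ from Lemma \ref{lem:GMS}. Then $P$ is nonconstant, of degree less than $p$. The function $P(\varphi)/(\varphi')^N=Q(u)/(u')^N$ has degree at most $2Nn/m$. So the functions $\Psi_c$ of Lemma \ref{lem:cross} satisfy
\[\deg\Psi_c\leq2N+2Nn/m\leq24n/m<n/121.\]
Thus $\Psi_c=1$ for two values of $c$, contradicting Lemma \ref{lem:cross}(3).

Therefore $m\leq2904$, and after an exchange also $\tilde m\leq2904$. Let $n_1\geq12$ be a constant that works in Proposition \ref{prop:mordell} for all these pairs $(m,\tilde m)$. Since $g(v)-f(u)=x$, either $p\leq n_1$ or $n=m\deg u\leq2904\,n_1$. We take $n_0=2904\,n_1$. The last assertion follows from Lemma \ref{lem:poles}, since a function of degree $n<p$ is tame.
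\end{proof}

\section{Final remarks and further research}

Over prime fields with $p\geq4n^4$, Theorems \ref{thm:prime} and \ref{thm:large} settle the rational analogue of the Chowla--Zassenhaus conjecture in all but finitely many degrees $n$. Among these degrees, the only counterexamples are the quintics of Table \ref{tab}. For general $q\geq4n^4$, two ranges of composite degrees $n\geq9$ are not covered here: $n\leq n_0$, and $p\leq n$.

\begin{problem}
Prove that every exceptionally complete rational function, of any degree and in any characteristic, is an affine polynomial or a translate of a function in Table \ref{tab}.
\end{problem}

The only step in which we do not make $n_0$ explicit is Proposition \ref{prop:mordell}.

\begin{problem}
Find a sharp bound in Proposition \ref{prop:mordell} when $f$ and $g$ are indecomposable and exceptional.
\end{problem}

\end{document}
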